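# Separative Varieties with a Taylor Term

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a variety has a compatible semilattice term operation if and only if it is congruence meet semidistributive and satisfies a term condition involving a single matrix. This strengthens the theorem of Kearnes and Szendrei on self–rectangulating varieties of type **5**: local finiteness is dropped, and rectangulation is replaced by a weaker hypothesis. We then admit abelian congruences. An algebra with a Taylor term satisfies a still weaker term condition, separativity, if and only if it embeds into an algebra in which the operation $xy^{-1}z$ of a commutative inverse semigroup is compatible. In varieties with a weak difference term this operation is a term operation. A finite algebra with a Taylor term is separative exactly when its free spectrum is at most exponential.

## 1 Introduction

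Herrmann [2] proved that an abelian algebra in a congruence modular variety has a compatible Mal'cev term operation. In 1996 Kearnes and Szendrei found a counterpart for semilattices. Their main result, Theorem 3.1 of [6], says that a locally finite variety of type–set $\{\mathbf 5\}$ is self–rectangulating if and only if it has a compatible semilattice term operation. Both theorems have since been extended. It is shown in [7] that every abelian algebra with a Taylor term is quasi–affine. Kearnes and Kiss [5, Chapter 5] define rectangulation for arbitrary algebras and tolerances by means of a compatible partial order, and their theory of join terms yields a compatible semilattice term operation for every rectangular algebra with a Taylor term.

The hypotheses of these theorems are conditions on the **matrices** of an algebra $\mathbf A$, that is, on the arrays
$$\begin{bmatrix}p&q\\ r&s\end{bmatrix}=\begin{bmatrix}f(\mathbf u,\mathbf v)&f(\mathbf u,\mathbf v')\\ f(\mathbf u',\mathbf v)&f(\mathbf u',\mathbf v')\end{bmatrix} \tag{1}$$
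where $f$ is a term operation (equivalently, a polynomial operation) and $\mathbf u,\mathbf u',\mathbf v,\mathbf v'$ are tuples from $A$. In this paper we show that only the two patterns
$$\begin{bmatrix}a&b\\ b&a\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}a&b\\ b&b\end{bmatrix}\qquad(a\neq b)$$
matter. Rectangular algebras omit the first, and abelian algebras omit the second.

Our first main result (Theorem 3.1) is that in a congruence meet semidistributive variety, omitting the first pattern already forces a compatible semilattice term operation. No finiteness and no order is assumed. Our second main result (Theorem 4.1) describes all algebras with a Taylor term in which no pair $a\ne b$ carries both patterns. They are the ones that embed into an algebra with a compatible operation $xy^{-1}z$ coming from a commutative inverse semigroup. This operation is a term operation when there is a weak difference term (Theorem 5.1), for instance in every locally finite variety omitting type **1**. Thus the theorem of [6] and Herrmann's Theorem are the two extreme cases of one statement. Example 5.2 shows that a Taylor term alone does not give a compatible term operation. In the last section we characterize self–rectangulation without any restriction on types, and we relate our term condition to free spectra.

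Two earlier results are close to Theorem 4.1. Hewitt and Zuckerman [3] proved that a commutative semigroup embeds into a union of groups if and only if it satisfies $a^2=ab=b^2\Rightarrow a=b$. Our terminology and our use of characters come from that theory. Zádori [10, 11] showed that a *finite* algebra with a Taylor term and a compatible Taylor operation has a compatible operation of the form $xy^{-1}z$. Theorem 4.1 reaches this structure from a term condition, and for algebras of any size. Our proofs depend on Olšák's theorem [8] and on the quasi–affine representation of [7], which we do not reprove.

## 2 Separativity

We write $(p,s)\sim(q,r)$ if the array on the left of (1) is a matrix of $\mathbf A$. So $\sim$ relates the two diagonals of a matrix. It need not be transitive. The following facts are immediate from the definition, and will be used without comment.

- The relation $\sim$ is reflexive and symmetric, and it is unaffected by interchanging the entries of either pair.
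- If $(p_i,s_i)\sim(q_i,r_i)$ for $1\le i\le n$ and $g$ is an $n$–ary polynomial, then $(g(\mathbf p),g(\mathbf s))\sim(g(\mathbf q),g(\mathbf r))$. We call this *applying $g$* to the given relations.
- A matrix of a subalgebra of a reduct of $\mathbf A$ is a matrix of $\mathbf A$. The matrices of a quotient $\mathbf A/\rho$ are the images of the matrices of $\mathbf A$.

In this notation $\mathbf A$ is abelian if and only if $(a,c)\sim(b,c)$ implies $a=b$.

**Definition 2.1** An algebra is **square–cancellative** if $(a,a)\sim(b,b)$ implies $a=b$. It is **separative** if
$$(a,a)\sim(b,b)\ \text{ and }\ (a,b)\sim(b,b)\quad\Longrightarrow\quad a=b.$$
A variety has one of these properties if all of its members do. We write $a\rightsquigarrow b$ if $(a,a)\sim(b,c)$ for some $c$.

The relation $\rightsquigarrow$ is reflexive and is preserved by all polynomials. If it is antisymmetric, then the algebra is square–cancellative.

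An operation $h$ on $A$ is **compatible** if it is a homomorphism $\mathbf A^n\to\mathbf A$. An idempotent compatible operation commutes with all polynomials. For a compatible semilattice operation $\cdot$ we have
$$(p,s)\sim(q,r)\ \Longrightarrow\ p\cdot s=q\cdot r, \tag{2}$$
because in (1) both products equal $f(\mathbf u\cdot\mathbf u',\mathbf v\cdot\mathbf v')$.

A **Taylor operation** is an idempotent operation $t$ which, for each place $i$, satisfies an identity $t(\mathbf w)=t(\mathbf w')$ where $\mathbf w,\mathbf w'$ are tuples of the variables $x,y$ with $w_i=x$ and $w'_i=y$. A variety has a Taylor term if and only if it satisfies a nontrivial idempotent Mal'cev condition [9]. A **weak difference term** for a variety is a term $d$ such that $d(a,b,b)=a=d(b,b,a)$ whenever $(a,b)$ lies in an abelian congruence of a member of the variety. We need two published results.

**THEOREM 2.2** (Olšák [8]) *The clone generated by a Taylor operation contains an idempotent operation $o$ satisfying*
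$$o(x,y,y,y,x,x)=o(y,x,y,x,y,x)=o(y,y,x,x,x,y).$$

**THEOREM 2.3** (Kearnes and Szendrei [7, Section 4])

(1) *An abelian algebra with a Taylor term is a subalgebra of a reduct of an algebra that is polynomially equivalent to a module.*

(2) *A variety is congruence meet semidistributive if and only if no member has a nonzero abelian congruence.*

(3) *A variety which is congruence meet semidistributive, or which has a weak difference term, has a Taylor term.*

Whenever an algebra or a variety has a Taylor term, we fix a term $o$ as in Theorem 2.2 and write $x\wedge y$ for the common value of the three expressions. At this point $\wedge$ is only known to be idempotent. Substituting $a$ for $x$ and $b$ for $y$ in the three argument tuples gives the **rows for** $a\wedge b$. They have $a$ in the sets of places $156$, $246$ and $345$, respectively. Every place holds $a$ in some row and $b$ in another; in particular, $o$ is a Taylor operation. Applying $\wedge$ to $(a,b)\sim(a,b)$ and $(a,b)\sim(b,a)$ we get
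$$(a,b)\sim(a\wedge b,\ b\wedge a). \tag{3}$$
We write $\mathbf w[j\to x]$ for the tuple $\mathbf w$ with its $j$–th entry replaced by $x$.

The name in the next definition is borrowed from [11].

**Definition 2.4** A ternary operation $m$ on a set $B$ is **generalized affine** if $B$ can be identified with a subset of a commutative inverse semigroup in such a way that $m(x,y,z)=xy^{-1}z$.

The operations $x-y+z$ of an abelian group and $x\cdot y\cdot z$ of a semilattice are examples. If $m$ is generalized affine, then
$$m(m(x_1,x_4,x_2),x_5,x_3)=x_1x_2x_3x_4^{-1}x_5^{-1} \tag{4}$$
is idempotent, symmetric in its first three variables, and symmetric in its last two. Hence it is a Taylor operation.

**LEMMA 2.5** *If $\mathbf A$ has a Taylor term and is a subalgebra of an algebra $\mathbf B$ with a compatible Taylor operation, then $\mathbf A$ is separative.*

*Proof.* The algebra $\mathbf B$ has a compatible idempotent operation $h$ satisfying the identities of Theorem 2.2. Consider a matrix (1) of $\mathbf A$ and sets $P,Q\subseteq\{1,\dots,6\}$. Let $\mathbf x_j$ be $\mathbf u$ or $\mathbf u'$ according as $j\in P$ or not, and let $\mathbf y_j$ be $\mathbf v$ or $\mathbf v'$ according as $j\in Q$ or not. Then
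$$h\big(f(\mathbf x_1,\mathbf y_1),\dots,f(\mathbf x_6,\mathbf y_6)\big)=f\big(h(\mathbf x_1,\dots,\mathbf x_6),h(\mathbf y_1,\dots,\mathbf y_6)\big).$$
For fixed $Q$ the right hand side, and hence the left hand side, is the same for $P=156$, $246$ and $345$.

Assume that $(a,a)\sim(b,b)$ and $(a,b)\sim(b,b)$ in $\mathbf A$. Let $h_P$ be the value of $h$ at the tuple with $a$ in the places of $P$ and $b$ elsewhere. The observation above, used for the first matrix with $Q=156$ and for the second with $Q=\{j\}$, gives
$$a=h_{36}=h_{25}\qquad\text{and}\qquad h_{\{j\}}=h_\emptyset=b\quad(1\le j\le 6).$$
Since $h$ commutes with $\wedge$, we have $a=h_{36}\wedge h_{25}=h(\mathbf z)$ for a tuple $\mathbf z$ with entries in $E=\{b,\ a\wedge b,\ b\wedge a\}$. We claim that $h(\mathbf z)=h(\mathbf z[j\to b])$ for every $\mathbf z\in E^6$ and every $j$. Six uses of the claim give $a=h(b,\dots,b)=b$.

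For each $\ell$, every element of $E$ is the value of $o$ at a tuple from $\{a,b\}^6$ with $b$ in place $\ell$. Let $\mathbf w\in\{a,b\}^6$. Form a $6\times 6$ array whose $j$–th row is $\mathbf w$ and whose $k$–th row, for $k\neq j$, is such a tuple for $z_k$. As $h$ commutes with $o$, the element $h(\mathbf z[j\to o(\mathbf w)])$ can be computed by evaluating $h$ on the columns and then evaluating $o$. The $\ell$–th column contributes $h_{\{j\}}$ or $h_\emptyset$, and these are equal. So the result does not depend on $w_\ell$. Since $\ell$ was arbitrary, it does not depend on $\mathbf w$. Choosing $\mathbf w$ first with $o(\mathbf w)=z_j$ and then with $o(\mathbf w)=b$ proves the claim. $\square$

## 3 Semilattice Terms

This section is devoted to the proof of our first main result.

**THEOREM 3.1** *For any algebra $\mathbf A$ the following conditions are equivalent.*

(i) *$\mathbf A$ has a compatible semilattice term operation.*

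(ii) *$\mathcal V(\mathbf A)$ is congruence meet semidistributive and $\mathbf A$ is square–cancellative.*

(iii) *$\mathbf A$ is separative, has a Taylor term, and has no nonzero abelian congruence.*

(iv) *$\mathbf A$ has a Taylor term and $\rightsquigarrow$ is antisymmetric on $\mathbf A$.*

We begin with (iv)$\Rightarrow$(i).

**LEMMA 3.2** *If $\mathbf A$ has a Taylor term and $\rightsquigarrow$ is antisymmetric, then $\wedge$ is a compatible semilattice operation of $\mathbf A$.*

*Proof.* The first two rows for $a\wedge b$ are $(a,b,b,b,a,a)$ and $(b,a,b,a,b,a)$. Exchanging their entries in places 2 and 5 we obtain
$$(a\wedge b,\ a\wedge b)\sim\big(o(a,a,b,b,b,a),\ o(b,b,b,a,a,a)\big).$$
The tuple $(a,a,b,b,b,a)$ is the third row for $b\wedge a$. Thus $a\wedge b\rightsquigarrow b\wedge a$ for all $a,b$, and antisymmetry shows that $\wedge$ is commutative.

Let $(p,s)\sim(q,r)$. Applying $\wedge$ to this relation and to $(s,p)\sim(r,q)$ gives $(p\wedge s,p\wedge s)\sim(q\wedge r,q\wedge r)$. Hence $p\wedge s=q\wedge r$. If $f$ is a basic operation, then (3) gives $(f(\mathbf a),f(\mathbf b))\sim(f(\mathbf a\wedge\mathbf b),f(\mathbf a\wedge\mathbf b))$. Therefore $f(\mathbf a)\wedge f(\mathbf b)=f(\mathbf a\wedge\mathbf b)$, so $\wedge$ is compatible.

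By (3) we have $a\wedge b\rightsquigarrow a$ and $a\wedge b\rightsquigarrow b$. Consequently
$$a\wedge(a\wedge b)\rightsquigarrow a\wedge b=(a\wedge b)\wedge(a\wedge b)\rightsquigarrow a\wedge(a\wedge b),$$
and so $a\wedge(a\wedge b)=a\wedge b$. Now put $n=(a\wedge b)\wedge c$. Then $n\rightsquigarrow b\wedge c$, whence $n=(a\wedge b)\wedge n\rightsquigarrow a\wedge(b\wedge c)$. Interchanging $a$ and $c$ gives the reverse relation, so $\wedge$ is associative. $\square$

In the next three lemmas $\mathbf A$ is a separative algebra with a Taylor term. We write $b\lhd a$ for $(a,b)\sim(b,b)$.

**LEMMA 3.3** *The following hold in $\mathbf A$.*

(1) *$b\lhd a$ if and only if $a\wedge b=b\wedge a=b$.*

(2) *If $(p,s)\sim(q,r)$ and $b\lhd p$, $b\lhd s$, $b\lhd q$, then $b\lhd r$.*

(3) *If $b\lhd a$ and $a\rightsquigarrow b$, then $a=b$.*

*Proof.* The "if" part of (1) follows from formula (3). Assume that $b\lhd a$. Then any two of the pairs $(a,b)$, $(b,a)$, $(b,b)$ are $\sim$–related. Let $o_P$ be the value of $o$ at the tuple with $a$ in the places of $P$ and $b$ elsewhere. Applying $o$ we see that
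$$(o_P,o_S)\sim(o_Q,o_R)\qquad\text{whenever } P\cap S=Q\cap R.$$
Suppose that $o_P=o_S$, and let $I=P\cap S$. Then $(o_P,o_P)\sim(o_I,o_I)$ and $(o_P,o_I)\sim(o_I,o_I)$, so $o_P=o_I$ by separativity. Now
$$a\wedge b=o_{156}=o_{246}=o_{345}\qquad\text{and}\qquad b\wedge a=o_{234}=o_{135}=o_{126}.$$
In both cases the three sets have empty intersection. Hence both elements equal $o_\emptyset=b$.

For (2) let $c=r\wedge b$. Applying the polynomial $x\wedge b$ to the given relation and using (1) we get $(b,b)\sim(b,c)$. Thus $b\lhd c$, and $c\wedge b=b$. Applying $\wedge$ to $(r,c)\sim(r,c)$ and $(b,c)\sim(b,b)$ we get $(c,c)\sim(c,b)$. Thus $c\lhd b$, and $c\wedge b=c$. This proves that $r\wedge b=b$. The same argument with the two arguments of $\wedge$ interchanged gives $b\wedge r=b$. Hence $b\lhd r$.

For (3) let $(a,a)\sim(b,r)$. By (2) we have $b\lhd r$. Applying $\wedge$ to $(a,a)\sim(b,r)$ and $(a,a)\sim(r,b)$ therefore gives $(a,a)\sim(b,b)$. As $b\lhd a$, separativity yields $a=b$. $\square$

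For $z\in A$ let $\theta_z$ be the transitive closure of the reflexive, symmetric relation
$$\{(x,y): (x,z)\sim(y,z)\}.$$
These equivalence relations record the failures of the ordinary term condition. Inclusion between them will take the place of the partial order that is assumed in rectangulation.

**LEMMA 3.4** *The following hold in $\mathbf A$.*

(1) *If for every place $j$ there is a $\mathbf w\in A^6$ with $w_j=z$ and $\theta_{o(\mathbf w)}\subseteq\theta_c$, then $\theta_z\subseteq\theta_c$. In particular, $\theta_a\cup\theta_b\subseteq\theta_{a\wedge b}$.*

(2) *If $(a,b)\in\theta_b$, then $b\lhd a$.*

(3) *If $v\rightsquigarrow q$, then $\theta_q\subseteq\theta_v$.*

(4) *If $(p,s)\sim(q,r)$, then $\theta_q\subseteq\theta_{p\wedge s}$.*

*Proof.* For (1) let $(x,z)\sim(y,z)$, and put $y_j=o(y,\dots,y,x,\dots,x)$ with $j$ copies of $y$. Given $j$, choose $\mathbf w$ as in the hypothesis. Apply $o$ to $(y,w_k)\sim(y,w_k)$ for $k<j$, to $(x,z)\sim(y,z)$ in place $j$, and to $(x,w_k)\sim(x,w_k)$ for $k>j$. The result is $(y_{j-1},o(\mathbf w))\sim(y_j,o(\mathbf w))$, so $(y_{j-1},y_j)\in\theta_c$. Hence $(x,y)=(y_0,y_6)\in\theta_c$. For the last assertion take $\mathbf w$ to be a suitable row for $a\wedge b$.

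By Lemma 3.3 (2), if $b\lhd x$ and $(x,b)\sim(y,b)$, then $b\lhd y$. Since $b\lhd b$, this proves (2).

For (3) let $(v,v)\sim(q,r)$ and put $z=(v\wedge q)\wedge(r\wedge v)$. Apply the term $(x_1\wedge x_2)\wedge(x_3\wedge x_4)$ to the four relations
$$(v,v)\sim(v,v),\qquad (v,q)\sim(q,v),\qquad (v,v)\sim(r,q),\qquad (v,q)\sim(v,q).$$
The result is $(v,\ v\wedge q)\sim(z,\ v\wedge q)$. By (1) we have $(v,z)\in\theta_{v\wedge q}\subseteq\theta_z$, so $z\lhd v$ by (2). On the other hand, $v\rightsquigarrow v$, $v\rightsquigarrow q$ and $v\rightsquigarrow r$ imply that $v\rightsquigarrow z$. Lemma 3.3 (3) now shows that $v=z$. Thus $\theta_q\subseteq\theta_{v\wedge q}\subseteq\theta_z=\theta_v$.

For (4) fix $j$ and choose rows $\mathbf w,\mathbf w'$ for $p\wedge s$ with $w_j=p$ and $w'_j=s$. Then
$$(p\wedge s,\ p\wedge s)\sim\big(o(\mathbf w[j\to q]),\ o(\mathbf w'[j\to r])\big).$$
By (3) we have $\theta_{o(\mathbf w[j\to q])}\subseteq\theta_{p\wedge s}$. Since $j$ was arbitrary, (1) applies. $\square$

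**LEMMA 3.5** *$\mathbf A$ has a congruence $\rho$ with the following properties:*

(r1) *$\wedge$ is a compatible semilattice operation of $\mathbf A/\rho$;*

(r2) *if $(a,c)\sim(b,c)$ and $a,b,c$ lie in one $\rho$–class, then $a=b$.*

*In particular, $\rho$ is abelian.*

*Proof.* Let $\rho$ consist of the pairs $(a,b)$ such that $\theta_{g(a)}=\theta_{g(b)}$ for all $g\in\mathrm{Pol}_1(\mathbf A)$. This is an equivalence relation preserved by unary polynomials, so it is a congruence.

Suppose that $a/\rho\rightsquigarrow b/\rho$ in $\mathbf A/\rho$. Then $(p,s)\sim(q,r)$ for some $p,s\in a/\rho$, $q\in b/\rho$ and $r\in A$. For each unary polynomial $g$ the element $g(p)\wedge g(s)$ is $\rho$–related to $g(a)$. Thus Lemma 3.4 (4) gives
$$\theta_{g(b)}=\theta_{g(q)}\subseteq\theta_{g(p)\wedge g(s)}=\theta_{g(a)}.$$
It follows that $\rightsquigarrow$ is antisymmetric on $\mathbf A/\rho$, and Lemma 3.2 proves (r1).

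In the situation of (r2) we have $(a,b)\in\theta_c=\theta_a=\theta_b$. Hence $a\lhd b$ and $b\lhd a$ by Lemma 3.4 (2), and $a=b$ by Lemma 3.3 (1). The matrices occurring in the term condition for $\rho$ have all entries in one $\rho$–class, so (r2) makes $\rho$ abelian. $\square$

*Proof of Theorem 3.1.* Let $\cdot$ be a compatible semilattice term operation. Then $\mathbf A$ is square–cancellative by (2). If $(a,b)$ lies in an abelian congruence of a member of $\mathcal V(\mathbf A)$, then the term condition for $x\cdot y$ on $\{a,\ a\cdot b\}$ gives $a=a\cdot b$, and likewise $b=a\cdot b$. So (i)$\Rightarrow$(ii) follows from Theorem 2.3, as does (ii)$\Rightarrow$(iii). If (iii) holds, then the congruence of Lemma 3.5 is zero, which gives (i). If (i) holds and $(a,a)\sim(b,c)$, then $a=b\cdot c\le b$ by (2). This proves (i)$\Rightarrow$(iv), and Lemma 3.2 proves the converse. $\square$

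Applying the theorem to a free algebra of countably infinite rank we get the following.

**COROLLARY 3.6** *A variety has a compatible semilattice term operation if and only if it is congruence meet semidistributive and square–cancellative.*

The algebra $(\mathbb Z;\ x-y+z)$ is square–cancellative and has a Taylor term. So a different conclusion is needed when abelian congruences are present.

## 4 Compatible Generalized Affine Operations

Let $K=\{z\in\mathbb C: |z|=0\text{ or }1\}$. This is a commutative inverse semigroup under multiplication, in which the inverse of $z$ is $\bar z$. A **character** of $\mathbf A$ is a function $\chi\colon A\to K$ such that
$$(p,s)\sim(q,r)\ \Longrightarrow\ \chi(p)\chi(s)=\chi(q)\chi(r).$$

**THEOREM 4.1** *If $\mathbf A$ has a Taylor term, then the following conditions are equivalent.*

(i) *$\mathbf A$ is separative.*

(ii) *$\mathbf A$ has a congruence satisfying* (r1) *and* (r2).

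(iii) *The characters of $\mathbf A$ separate points.*

(iv) *$\mathbf A$ is a subalgebra of an algebra $\mathbf B\in\mathcal V(\mathbf A)$ which has a compatible generalized affine operation.*

(v) *$\mathbf A$ is a subalgebra of an algebra which has a compatible Taylor operation.*

The next lemma, and its use in the proof of (iii)$\Rightarrow$(iv), are modelled on Lemmas 3.3 and 3.4 of [6].

**LEMMA 4.2** *Let $\chi$ be a character and $f$ an $n$–ary polynomial. If $\chi f(\mathbf w)\ne0$, then the functions $\chi_i(x)=\chi f(\mathbf w[i\to x])$ are characters and*
$$\chi f(x_1,\dots,x_n)=\big(\chi f(\mathbf w)\big)^{1-n}\prod_{i=1}^n\chi_i(x_i).$$

*Proof.* Unary polynomials preserve $\sim$, so each $\chi_i$ is a character. The formula follows by induction on $i$ from
$$\big(f(x_1,\dots,x_i,w_{i+1},\dots,w_n),\ f(\mathbf w)\big)\sim\big(f(x_1,\dots,x_{i-1},w_i,\dots,w_n),\ f(\mathbf w[i\to x_i])\big).\qquad\square$$

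**LEMMA 4.3** *Assume that $\mathbf A$ has a Taylor term and that $\rho$ satisfies* (r1) *and* (r2). *Then the characters whose zero set is a union of $\rho$–classes separate points.*

*Proof.* Fix $c\in A$. Let $C$ be the $\rho$–class of $c$, and let $D=\{x\in A: x\wedge c\in C\}$. So $D$ is the union of the $\rho$–classes lying above or equal to $C$ in the semilattice $\mathbf A/\rho$. By (r1) and (2), if $(p,s)\sim(q,r)$, then $p,s\in D$ if and only if $q,r\in D$.

The set $C$ is closed under $o$, and $(C;o)$ is abelian by (r2). By Theorem 2.3 (1) we may regard $C$ as a subset of an abelian group $G$, with $o(\mathbf x)=\sum_j\alpha_j(x_j)+g$ for some endomorphisms $\alpha_j$ and some $g\in G$. After a translation we have $c=0$. Idempotence gives $\sum_j\alpha_j(x-y)=x-y$ for $x,y\in C$.

We claim that $p+s=q+r$ for every matrix $(p,s)\sim(q,r)$ of $\mathbf A$ with entries in $C$. Fix $j$, and choose rows $\mathbf w,\mathbf w'$ for $p\wedge r$ with $w_j=p$ and $w_j'=r$. Apply $o$ to $(p,s)\sim(q,r)$ in place $j$ and to $(w_k,w'_k)\sim(w_k,w'_k)$ elsewhere. This gives
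$$\big(o(\mathbf w),\ o(\mathbf w'[j\to s])\big)\sim\big(o(\mathbf w[j\to q]),\ o(\mathbf w')\big).$$
Since $o(\mathbf w)=o(\mathbf w')$, condition (r2) yields $o(\mathbf w[j\to q])=o(\mathbf w'[j\to s])$. Subtracting one equality from the other we get $\alpha_j(q-p)=\alpha_j(s-r)$. Summing over $j$ proves the claim.

Define $\varphi\colon D\to G$ by $\varphi(x)=(x\wedge c)+(c\wedge x)$. The polynomials $x\wedge c$ and $c\wedge x$ map matrices with entries in $D$ to matrices with entries in $C$. So by the claim $\varphi(p)+\varphi(s)=\varphi(q)+\varphi(r)$ for every matrix with entries in $D$. By the claim and formula (3), $\varphi(x)=x$ for $x\in C$.

For each homomorphism $\psi$ from $G$ to the circle group, the function which equals $\psi\varphi$ on $D$ and $0$ elsewhere is therefore a character of the required kind. Such homomorphisms separate the points of $G$, so these characters separate the points of $C$. They also separate $c$ from every element outside $D$. Two elements in different $\rho$–classes can be named $c$ and $b$ so that $c/\rho\not\le b/\rho$, and then $b\notin D$. This completes the proof. $\square$

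*Proof of Theorem 4.1.* The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are Lemmas 3.5 and 4.3. The operation (4) proves (iv)$\Rightarrow$(v), and Lemma 2.5 proves (v)$\Rightarrow$(i).

Assume (iii), and let $X$ be the set of all characters. For each $n$–ary basic operation $f$ and each $\chi\in X$, use Lemma 4.2 to choose $c\in K$ and $\chi_1,\dots,\chi_n\in X$ with $\chi f(\mathbf x)=c\prod_i\chi_i(x_i)$. Here $c=0$ if $\chi f$ vanishes identically. Define $f$ on $K^X$ by
$$f(y_1,\dots,y_n)(\chi)=c\prod_{i=1}^n y_i(\chi_i).$$
Then $a\mapsto(\chi(a))_{\chi\in X}$ embeds $\mathbf A$ into the resulting algebra. The generalized affine operation $m(x,y,z)=x\bar yz$ on $K^X$ commutes with each $f$, since $c\bar cc=c$.

Let $B_0$ be the image of $A$, and let $B_{k+1}=m(B_k,B_k,B_k)$. As $m$ is compatible and idempotent, $B_{k+1}$ is the universe of a subalgebra which contains $\mathbf B_k$ and is a homomorphic image of $\mathbf B_k^3$. The union $\mathbf B$ of this chain belongs to $\mathcal V(\mathbf A)$ and is closed under $m$. This proves (iv). $\square$

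## 5 Generalized Affine Terms and Residual Smallness

We now determine when the extension in Theorem 4.1 can be replaced by a term operation.

**THEOREM 5.1** *A variety $\mathcal V$ has a term which interprets as a compatible generalized affine operation in every member if and only if $\mathcal V$ has a weak difference term and is generated by separative algebras. In this case $\mathcal V$ is separative.*

*Proof.* Let $m$ be such a term. Then $\mathcal V$ is separative by (4) and Lemma 2.5. Let $(a,b)$ lie in an abelian congruence. The polynomial $m(m(a,x,x),y,y)$ has the value $a$ at $(a,a)$ and the value $m(a,b,b)$ at the other three points of $\{a,b\}^2$. The term condition gives $a=m(a,b,b)=m(b,b,a)$. So $m$ is a weak difference term.

Conversely, let $d$ be a weak difference term. By Theorem 2.3 (3), $\mathcal V$ has a Taylor term. Define
$$n=(x\wedge y)\wedge z,\qquad u^*=d(u\wedge n,\ n,\ n\wedge u)\quad(u=x,y,z),\qquad m(x,y,z)=d(x^*,y^*,z^*).$$
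Let $\mathbf A\in\mathcal V$ be separative, let $\rho$ be as in Lemma 3.5, and let $X$ be the set of characters whose zero set is a union of $\rho$–classes. We claim that
$$\chi m(x,y,z)=\chi(x)\overline{\chi(y)}\chi(z)\qquad(\chi\in X,\ \ x,y,z\in A). \tag{5}$$

By (r1) the elements $u\wedge n$, $n\wedge u$, $u^*$ and $m(x,y,z)$ all lie in the $\rho$–class $C$ of $n$. By formula (3) we have $\chi(a)\chi(b)=\chi(a\wedge b)\chi(b\wedge a)$ for all $a,b\in A$. Since $a\wedge b$ and $b\wedge a$ are $\rho$–related, $\chi(a\wedge b)=0$ if and only if $\chi(a)\chi(b)=0$. So if the right hand side of (5) is zero, then $\chi$ vanishes on $C$ and (5) holds.

Otherwise $\chi$ has no zero on $C$. As $\rho$ is abelian, for $a,b,c\in C$ we have
$$\big(d(a,b,c),\ b\big)\sim\big(d(a,b,b),\ d(b,b,c)\big)=(a,c).$$
Hence $\chi d(a,b,c)=\chi(a)\overline{\chi(b)}\chi(c)$. This gives first $\chi(u^*)=\chi(u)\chi(n)\overline{\chi(n)}=\chi(u)$, and then (5).

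By Lemma 4.3 and (5), the algebra $(A;m)$ embeds into $(K^X;\ x\bar yz)$, so $m$ is generalized affine on $A$. The set $X$ is closed under composition with unary polynomials. Thus for a basic operation $f$ and $\chi\in X$, Lemma 4.2 expresses $\chi f$ as $c\prod_i\chi_i(x_i)$ with $c\in K$ and $\chi_i\in X$. Together with (5), this shows that $\chi$ takes the same value at $f(m(\mathbf x,\mathbf y,\mathbf z))$ and at $m(f(\mathbf x),f(\mathbf y),f(\mathbf z))$. Hence $m$ is compatible on $\mathbf A$.

The term $m$ does not depend on $\mathbf A$. So if $\mathcal V$ is generated by separative algebras, then $\mathcal V$ satisfies the identities which make the left hand side of (4) a compatible Taylor term. By Lemma 2.5 every member of $\mathcal V$ is separative, and the argument above applies to it. $\square$

With only a Taylor term in place of the weak difference term, no compatible Taylor term of any kind need exist.

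**Example 5.2** Let $R=\mathbb Z\langle\xi,\eta\rangle$ be the free ring on two generators. Put $u=3\xi-1$ and $v=1-2\xi$, so that $2u+3v=1$. Let $\mathcal V$ be generated by the algebra on $R$ with the two operations
$$t(x_1,\dots,x_5)=u(x_1+x_2)+v(x_3+x_4+x_5)\qquad\text{and}\qquad \eta x+(1-\eta)y.$$
Then $t$ is a Taylor term. Every matrix (1) of the generating algebra satisfies $p+s=q+r$. So identities of $\mathcal V$ allow one diagonal of a matrix to be replaced by the other in places $1,2$ of $t$, in places $3,4$, and in places $4,5$. If $(a,a)\sim(b,b)$ and $(a,b)\sim(b,b)$ in a member of $\mathcal V$, then
$$a=t(a,a,a,a,a)=t(b,b,a,a,a)=t(b,b,b,b,a)=t(b,b,b,b,b)=b.$$
Thus $\mathcal V$ is separative.

Let $\varepsilon\colon R\to\mathbb Q$ be the ring homomorphism with $\varepsilon(\xi)=2/5$ and $\varepsilon(\eta)=1/2$. It is positive on $u$, $v$, $\eta$ and $1-\eta$. So every term operation has the form $\sum r_ix_i$ with $\sum r_i=1$ and $\varepsilon(r_i)\ge0$. If this operation is compatible, then each $r_i$ commutes with $v$ and $\eta$, and so lies in the center $\mathbb Z$ of $R$. The $r_i$ are then nonnegative integers with sum $1$. Hence the only compatible term operations of $\mathcal V$ are the projections.

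The argument for residual smallness in Theorem 5.1 of [6] carries over even to varieties of this kind.

**THEOREM 5.3** *A separative variety with a Taylor term is residually small.*

*Proof.* Let $\mathbf A$ be a subdirectly irreducible member, and let $\chi$ be a character which separates a pair in the monolith. The intersection of the kernels of the functions $\chi g$, $g\in\mathrm{Pol}_1(\mathbf A)$, is a congruence not containing the monolith. So these functions separate points. For a fixed term $t(x,\mathbf y)$, the definition of a character shows that any two functions $\chi t(x,\mathbf c)$ which are not identically zero are proportional. Hence one function for each term suffices to separate points. Therefore $|A|\le|K|^\kappa=2^\kappa$, where $\kappa\geq\aleph_0$ is the number of terms. $\square$

## 6 Locally Finite Varieties

We return to the setting of [6]. By Theorem 9.6 of [4], a locally finite variety has a Taylor term if and only if it omits type **1**. In that case it has a term $d$ which is a Mal'cev operation on every class of every locally solvable congruence. In particular, $d$ is a weak difference term.

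Let $\langle\alpha,\beta\rangle$ be a nonabelian prime quotient of a finite algebra $\mathbf A$, and let $U=e(A)$ be an $\langle\alpha,\beta\rangle$–minimal set, where $e$ is an idempotent unary polynomial. By Lemmas 4.15 and 4.17 of [4] there is an element $1\in U$ such that $\{1\}$ is a class of $\alpha|_U$ but not of $\beta|_U$, and there is a polynomial $\sqcap$ preserving $U$ such that
$$x\sqcap 1=1\sqcap x=x\sqcap x=x\qquad\text{and}\qquad x\sqcap(x\sqcap y)=x\sqcap y\qquad(x,y\in U).$$
These laws imply that $x\sqcap y=1$ only if $x=y=1$. In our notation, Definitions 2.2 and 2.3 of [6] say that $\mathbf A$ is **self–rectangulating** if for every nonabelian prime quotient
$$(1,1)\sim(u,v),\quad u,v\in U\quad\Longrightarrow\quad u=v=1.$$
A locally finite variety is self–rectangulating if its finite members are. We write $\sigma$ for the largest solvable congruence of a finite algebra. The next theorem has no hypothesis on types.

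**THEOREM 6.1** *A finite algebra $\mathbf A$ is self–rectangulating if and only if $\rightsquigarrow$ is antisymmetric on $\mathbf A/\sigma$.*

*Proof.* Let $\mathbf A$ be self–rectangulating, and suppose that $a/\sigma\rightsquigarrow b/\sigma\rightsquigarrow a/\sigma$ with $(a,b)\notin\sigma$. Choose $\beta$ with $\sigma\prec\beta\le\sigma\vee\mathrm{Cg}(a,b)$. The quotient $\langle\sigma,\beta\rangle$ is nonabelian; take $e$, $U$ and $1$ for it. Let $\delta$ be the congruence consisting of the pairs $(x,y)$ such that $eg(x)=1\Leftrightarrow eg(y)=1$ for all $g\in\mathrm{Pol}_1(\mathbf A)$. Then $\sigma\le\delta$ and $\beta\not\le\delta$.

There is a matrix $(p,s)\sim(q,r)$ with $p,s\in a/\sigma$ and $q\in b/\sigma$. If $eg(a)=1$, then $eg(p)=eg(s)=1$. Self–rectangulation gives $eg(q)=1$, and so $eg(b)=1$. By symmetry $(a,b)\in\delta$. Hence $\beta\le\delta$, a contradiction.

Conversely, assume that $\rightsquigarrow$ is antisymmetric on $\mathbf A/\sigma$, and let $(1,1)\sim(u,v)$ in a minimal set of a nonabelian prime quotient. Then $1\rightsquigarrow u$. The polynomial $\sqcap$ on $\{1,u\}$ gives $(1,u)\sim(u,u)$, so $u\rightsquigarrow1$. Hence $(1,u)\in\sigma$. The same matrix shows that whenever a congruence $\gamma$ contains $(1,u)$, so does $[\gamma,\gamma]$. Since $\sigma$ is solvable, $u=1$. Similarly $v=1$. $\square$

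**COROLLARY 6.2** *Let $\mathcal V$ be a locally finite variety which omits type $\mathbf 1$.*

(1) *$\mathcal V$ is self–rectangulating if and only if it has a binary term which interprets as a compatible semilattice operation of $\mathbf A/\sigma$ for every finite $\mathbf A\in\mathcal V$.*

(2) *$\mathcal V$ is separative if and only if it has a compatible generalized affine term operation.*

*Proof.* Part (1) follows from Theorem 6.1, Lemma 3.2 and Theorem 3.1. Part (2) follows from Theorem 5.1. $\square$

When the type–set is $\{\mathbf 5\}$ we always have $\sigma=0$, and part (1) is the main theorem of [6]. Type **1** must be excluded, as Example 2.10 of [6] shows.

Let $F_{\mathbf A}(n)$ denote the number of $n$–ary term operations of $\mathbf A$. Berman and McKenzie [1] proved that $\log F_{\mathbf A}(n)=O(n)$ for finite abelian algebras. In the presence of a Taylor term this rate of growth characterizes separativity.

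**THEOREM 6.3** *If $\mathbf A$ is a finite algebra with a Taylor term, then the following conditions are equivalent.*

(i) *$\mathbf A$ is self–rectangulating and $\sigma$ satisfies* (r2).

(ii) *$\mathbf A$ is separative.*

(iii) *$\mathbf A$ has a compatible generalized affine term operation.*

(iv) *$\log F_{\mathbf A}(n)=O(n)$.*

(v) *$\liminf_{n\to\infty}\ \log F_{\mathbf A}(n)/(n\log n)=0$.*

*Proof.* If (i) holds, then $\sigma$ satisfies (r1) by Theorem 6.1 and Lemma 3.2, so (ii) holds by Theorem 4.1. Theorem 5.1 gives (ii)$\Rightarrow$(iii).

If (iii) holds, then by Theorem 4.1 some finite set of characters separates points. Let $\chi$ be one of them and let $f$ be an $n$–ary term operation. By Lemma 4.2 the function $\chi f$ is either zero or determined by one element $f(\mathbf w)$ and $n$ maps $A\to A$. So there are at most $1+|A|^{|A|n+1}$ possibilities for $\chi f$. This proves (iv), which clearly implies (v).

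Now assume that (i) fails. We will find a $k$ such that $\mathbf A$ has at least $n^n$ polynomials of arity $kn$, for every $n$. Then $F_{\mathbf A}(kn+|A|)\ge n^n$, and (v) fails because $F_{\mathbf A}$ is nondecreasing. In both cases below we choose a matrix (1) and a binary polynomial $*$. For each map $\pi\colon\{1,\dots,n\}\to\{1,\dots,n\}$ we form the left–associated product
$$P_\pi=f(\mathbf x_1,\mathbf y_{\pi(1)})*\cdots*f(\mathbf x_n,\mathbf y_{\pi(n)})$$
in the variables $\mathbf x_1,\dots,\mathbf x_n,\mathbf y_1,\dots,\mathbf y_n$. It suffices to show that $P_\pi$ determines $\pi$. We only substitute $\mathbf x_i\in\{\mathbf u,\mathbf u'\}$ and $\mathbf y_j\in\{\mathbf v,\mathbf v'\}$.

Suppose first that $\mathbf A$ is not self–rectangulating, so that $(1,1)\sim(q,r)$ with $q,r\in U$ not both equal to $1$. Then $(1,1)\sim(q\sqcap r,\ r\sqcap q)$, and neither entry on the right is $1$. Use this matrix, with $*=\sqcap$. If $\mathbf y_j=\mathbf v'$ for exactly one index $j$, then $P_\pi=1$ if and only if $\{i:\mathbf x_i=\mathbf u'\}=\pi^{-1}(j)$. So $P_\pi$ determines $\pi$.

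Suppose next that $(a,c)\sim(b,c)$, where $a\ne b$ and $a,b,c$ lie in one $\sigma$–class. Applying $d$ to this relation, to $(b,c)\sim(b,c)$ and to $(b,b)\sim(b,b)$ gives $(a,b)\sim(b,b)$. Use this matrix, with $x*y=d(x,b,y)$. If $\mathbf x_i=\mathbf u$ for exactly one $i$ and $\mathbf y_j=\mathbf v$ for exactly one $j$, then $P_\pi=a$ when $\pi(i)=j$, and $P_\pi=b$ otherwise. Again $P_\pi$ determines $\pi$. $\square$

The gap between the orders $n$ and $n\log n$ cannot be widened.

**Example 6.4** Let $\mathbf A=(\{0,1,2\};f)$, where $f(x,y,z)=z$ if $x=y\ne0$ and $f(x,y,z)=0$ otherwise. Then $f(x,y,x)$ is a semilattice operation with least element $0$, so $\mathbf A$ has a Taylor term and $(1,0)\sim(0,0)$. The polynomial $f(x,y,1)$ on $\{1,2\}$ gives $(1,1)\sim(0,0)$. Thus $\mathbf A$ is not separative.

By induction on terms, each $n$–ary term operation is described by an index $i$ and a partition of a subset of the variables. Its value is $x_i$ if the variables in each block are equal and nonzero, and $0$ otherwise. Hence $F_{\mathbf A}(n)\le n(n+1)^n$.

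## References

[1] J. Berman and R. McKenzie, *Clones satisfying the term condition*, Discrete Math. **52** (1984), 7–29.

[2] C. Herrmann, *Affine algebras in congruence modular varieties*, Acta Sci. Math. (Szeged) **41** (1979), 119–125.

[3] E. Hewitt and H. S. Zuckerman, *The $\ell_1$–algebra of a commutative semigroup*, Trans. Amer. Math. Soc. **83** (1956), 70–97.

[4] D. Hobby and R. McKenzie, *The Structure of Finite Algebras*, Contemporary Mathematics **76**, Amer. Math. Soc., 1988.

[5] K. A. Kearnes and E. W. Kiss, *The Shape of Congruence Lattices*, Mem. Amer. Math. Soc. **222** (2013), no. 1046.

[6] K. A. Kearnes and Á. Szendrei, *Self–rectangulating varieties of type* **5**, Internat. J. Algebra Comput. **7** (1997), 511–540; arXiv:math/9607229.

[7] K. A. Kearnes and Á. Szendrei, *The relationship between two commutators*, Internat. J. Algebra Comput. **8** (1998), 497–531; arXiv:math/9604246.

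[8] M. Olšák, *The weakest nontrivial idempotent equations*, Bull. London Math. Soc. **49** (2017), 1028–1047.

[9] W. Taylor, *Varieties obeying homotopy laws*, Canad. J. Math. **29** (1977), 498–527.

[10] L. Zádori, *Solvability of systems of polynomial equations over finite algebras*, Internat. J. Algebra Comput. **17** (2007), 821–835.

[11] L. Zádori, *On solvability of systems of polynomial equations*, Algebra Universalis **65** (2011), 277–283.
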